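\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{The general Darling-Erd\H os theorem in Euclidean space\\ by Lindeberg's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Darling-Erd\H os theorem of Dierickx and Einmahl for i.i.d. random vectors with a finite second moment. The theorem is reduced to the classical Gaussian case by one truncation and Lindeberg's replacement method. No strong invariance principle, double truncation or law of the iterated logarithm is needed. The proof also allows a wider range of truncation levels in the normalizing matrices.
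\end{abstract}

\noindent \textit{AMS 2020 Subject Classifications:} 60F05, 60G50, 60G70.

\noindent \textit{Keywords:} Darling-Erd\H os theorem, extreme value distribution, Lindeberg's method, truncated covariance matrix.

\section{Introduction}
Let $S_n$, $n\ge1$, be the partial sums of independent copies of a random variable $X$ with mean zero and variance one. We write $Lt=\log(t\vee e)$, and $LLt$, $LLLt$ for the iterates of this function. Darling and Erd\H os \cite{DaEr} showed that if $\E|X|^3<\infty$, then
\be\label{classical}
a_n\max_{1\le k\le n}|S_k|/\sqrt k-b_n\stackrel{d}{\to}\tilde Y .
\ee
Here $a_n=\sqrt{2LLn}$, $b_n=2LLn+\frac12LLLn-\frac12\log\pi$, and $\PP\{\tilde Y\le t\}=\exp(-e^{-t})$ for $t\in\R$.

A moment of order $2+\delta$ is enough, by work of Oodaira \cite{Oo} and Shorack \cite{Sh}. Einmahl \cite{E89} found that (\ref{classical}) is equivalent to $\E X^2I\{|X|\ge t\}=o(1/LLt)$. He also showed that this condition can be dropped if $\sqrt k$ is replaced by a normalizer built from truncated variances. Dierickx and Einmahl \cite{DiE} then proved a version for random vectors, with a simpler normalizer and much freedom in the truncation level. Their result is Theorem \ref{main} below.

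The only proof of this theorem known to us is the one in \cite{DiE}. It rests on a strong invariance principle, which is also the basis of the later paper \cite{E21}. That principle is obtained in three stages: Feller's double truncation \cite{Fe} in the form of Lemmas 11 and 12 of \cite{E91}, a multidimensional strong approximation theorem \cite{Sa,E09}, and an almost sure change of normalization along good and bad dyadic blocks. The Hartman-Wintner LIL is used as well.

We compare distributions instead of paths. Truncate the $i$-th summand at about $\sqrt i$ and replace it by a normal vector, as in Lindeberg's proof of the central limit theorem \cite{Li}. The resulting errors are summable over $i$ under a finite second moment alone. Smoothing the maximum to the required precision multiplies them by a power of $LLn$. But the derivatives of the smoothed function vanish unless some normalized sum is of size $\sqrt{LLn}$, and a crude exponential bound for this event beats every power of $LLn$. One application of the Cauchy-Schwarz inequality then deals with the normalizing matrices.

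Several ideas are borrowed. That an approximation has to be accurate only where the sums are large is the guiding idea of \cite{Fe,E89,DiE}. Lindeberg's method for general smooth functions is developed in \cite{Ch}. Smooth indicators with localized derivatives are familiar from high-dimensional normal approximation; see \cite{CCK,DZ}, and \cite{OST} for cutoffs of product form. The passage to a grid by a stopping time is an argument of Ottaviani type, used also in Lemma 5.1 of \cite{DiE}. Our estimate (\ref{delta}) is a relative of Lemma 3.2 there. Everything we need is proved below, except for the classical Gaussian case (\ref{gauss}), on which \cite{DiE} also relies.

\section{Statement of Main Results}
From now on $X,X_1,X_2,\ldots$ are i.i.d. random vectors in $\R^d$ with $\E X=0$ and $\mathrm{Cov}(X)=I$, so that $\E|X|^2=d$, and $S_n=X_1+\cdots+X_n$. We use $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For symmetric matrices, $B_1\preceq B_2$ means that $B_2-B_1$ is non-negative definite. Put
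$$b_{d,n}=2LLn+\tfrac d2LLLn-\log\Gamma(d/2).$$
Let $Z_1,Z_2,\ldots$ be i.i.d. $\mathcal N(0,I)$ vectors, independent of the $X_i$, with partial sums $T_n$. The Gaussian Darling-Erd\H os theorem (\cite{DaEr} for $d=1$, Horv\'ath \cite{Ho} for all $d$) states that
\be\label{gauss}
a_nM_n^*-b_{d,n}\stackrel d\to\tilde Y,\qquad\mbox{where } M_n^*:=\max_{1\le k\le n}|T_k|/\sqrt k .
\ee

Let $A(t)$ be the symmetric non-negative definite square root of the matrix $\E XX^{\top}I\{|X|\le t\}$. Take a non-decreasing sequence $c_n>0$ such that, for some $\epsilon_n\to0$ and all large $n$,
\be\label{cn}
|\log(c_n/\sqrt n)|\le(\log n)^{\epsilon_n},
\ee
and put $\Gamma_n=A(c_n)$. These matrices converge to $I$. As in \cite{DiE}, we take all of them to be invertible, which is arranged by passing to $c_{n\vee n_0}$. Set
$$M_n:=\max_{1\le k\le n}|\Gamma_k^{-1}S_k|/\sqrt k .$$

\begin{theo}[Dierickx and Einmahl \cite{DiE}, Theorem 2.1]\label{main}
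For every such sequence $c_n$,
\be\label{DE}
a_nM_n-b_{d,n}\stackrel d\to\tilde Y .
\ee
If moreover
\be\label{tail}
\E|X|^2I\{|X|\ge t\}=o(1/LLt)\quad\mbox{as }t\to\infty,
\ee
then
\be\label{DE1}
a_n\max_{1\le k\le n}|S_k|/\sqrt k-b_{d,n}\stackrel d\to\tilde Y .
\ee
\end{theo}

The following comparison takes the place of the strong invariance principle.

\begin{theo}\label{comp}
In the same setting, if $u_n/a_n\to1$, then
$$\PP\Big\{M_n^*\le u_n-\frac4{LLn}\Big\}-o(1)\le\PP\{M_n\le u_n\}\le\PP\Big\{M_n^*\le u_n+\frac4{LLn}\Big\}+o(1).$$
\end{theo}

Theorem \ref{comp} is proved in Sect.~3, and Theorem \ref{main} is deduced from it in Sect.~4. Sect.~5, which is not needed for these proofs, relaxes condition (\ref{cn}). Our argument is distributional, and we do not reprove the almost sure results or the converse theorem of \cite{DiE}.

\section{Proof of the comparison theorem}
Throughout, $n$ is large, $\ell=LLn$, and $u=u_n$ is any sequence with $u\sim a_n=\sqrt{2\ell}$. Put $\kappa=\|\Gamma_1^{-1}\|$. The letters $C$ and $\eta$ denote positive constants that depend only on $d$ and $\kappa$ and may change from line to line. For $s\le t$ we have $A(s)^2\preceq A(t)^2\preceq I$ and
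\be\label{mono}
\|A(t)^2-A(s)^2\|\le\tr\big(A(t)^2-A(s)^2\big)=\E|X|^2I\{s<|X|\le t\}.
\ee
In particular $1\le\|\Gamma_k^{-1}\|\le\kappa$ for all $k$.

With $K=\ell^{1/4}$, define
$$X_i'=X_iI\{|X_i|\le K\sqrt i\},\qquad Z_i'=A(K\sqrt i)Z_i .$$
The vectors $X_i'$ and $Z_i'$ have the same matrix of uncentered second moments. We shall compare
$$V_k=\frac{\Gamma_k^{-1}S_k}{\sqrt k},\qquad U_k=\frac{\Gamma_k^{-1}(Z_1'+\cdots+Z_k')}{\sqrt k},\qquad W_k=\frac{T_k}{\sqrt k}.$$
For two sequences of random variables write $\xi_n\approx\zeta_n$ if, for every $u\sim a_n$,
$$\PP\{\xi_n\le u\}\le\PP\{\zeta_n\le u+1/\ell\}+o(1),$$
and the same holds with $\xi_n$ and $\zeta_n$ interchanged. Theorem \ref{comp} follows once we have a set $G=G_n\subset\{1,\ldots,n\}$ such that
\be\label{chain}
M_n\approx\max_{k\in G}|V_k|\approx\max_{k\in G}|U_k|\approx\max_{k\in G}|W_k|\approx M_n^* .
\ee
Step 1 gives the two outer relations, and Steps 2 and 3 the two inner ones.

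\medskip\noindent
STEP 1. \emph{Passing to a grid.}
Divide $\{1,\ldots,n\}$ into the intervals on which the integer part of the increasing sequence
$$\ell^3(\log k+\tr\Gamma_k^2)$$
is constant, and let $G$ be the set of their right endpoints. Since $0\le\tr\Gamma_k^2\le d$, we have for every real $s>0$
\be\label{grid}
\#(G\cap[s,es])\le C\ell^3,\qquad\mbox{and hence}\qquad\sum_{k\in G,\,k\ge s}k^{-1/2}\le C\ell^3s^{-1/2}.
\ee
If $m\in G$ is the right endpoint of the interval containing $k$, then $k/m\ge1-\ell^{-3}$ and, by (\ref{mono}),
$$\Gamma_m^2\preceq\Gamma_k^2+\ell^{-3}I\preceq(1+\kappa^2\ell^{-3})\Gamma_k^2 .$$
Inversion reverses the order $\preceq$, so $|\Gamma_m^{-1}S_k|/\sqrt m\ge(1-C\ell^{-3})|V_k|$.

Let $\tau$ be the first $k$ with $|V_k|>u+1/\ell$. On $\{\tau=k\}$ we thus have $|\Gamma_m^{-1}S_k|/\sqrt m>u+1/(2\ell)$. If in addition $|V_m|\le u$, then the vector $\Gamma_m^{-1}(S_m-S_k)/\sqrt m$ has norm greater than $1/(2\ell)$. This vector is independent of $\{\tau=k\}$, and its second moment is at most $\kappa^2d\ell^{-3}$. By Chebyshev's inequality,
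$$\PP\Big\{M_n>u+1/\ell,\ \max_{k\in G}|V_k|\le u\Big\}\le\sum_{k=1}^n\PP\{\tau=k\}\frac C\ell\le\frac C\ell .$$
As $\max_{k\in G}|V_k|\le M_n$, the first relation in (\ref{chain}) follows. The last one is proved in the same way, on the same grid, with $T_k$ and $I$ in place of $S_k$ and $\Gamma_k$.

\medskip\noindent
STEP 2. \emph{Replacing the summands.}
The truncation changes nothing with high probability, because
\be\label{trunc}
\PP\{X_i'\ne X_i\mbox{ for some }i\}\le\sum_{i\ge1}\PP\{|X|^2/K^2>i\}\le d/K^2\to0 .
\ee
Fix a smooth function $g:\R\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and put $\phi(w)=g(\ell(|w|-u))$ for $w\in\R^d$. Then
\be\label{phi}
I\{|w|\le u\}\le\phi(w)\le I\{|w|\le u+1/\ell\},
\ee
and $\|D^r\phi(w)\|\le C\ell^rI\{|w|>u\}$ for $r=1,2,3$.

For $1\le i\le n$ and $x\in\R^d$, let $S_{i,k}(x)$ be the sum of the first $k$ terms of
$$X_1',\ldots,X_{i-1}',\ x,\ Z_{i+1}',\ldots,Z_n',$$
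and put
$$w_{i,k}(x)=\Gamma_k^{-1}S_{i,k}(x)/\sqrt k,\qquad f_i(x)=\E\prod_{k\in G}\phi(w_{i,k}(x)).$$
By independence, $\E f_i(X_i')=\E f_{i+1}(Z_{i+1}')$ for $i<n$. Telescoping and using (\ref{trunc}), we get
$$\Big|\E\prod_{k\in G}\phi(V_k)-\E\prod_{k\in G}\phi(U_k)\Big|\le\frac d{K^2}+\sum_{i=1}^n|\E f_i(X_i')-\E f_i(Z_i')| .$$
In view of (\ref{phi}), the second relation in (\ref{chain}) holds if the last sum tends to zero.

We first bound the derivatives of $f_i$. The factor $\phi(w_{i,k}(x))$ does not depend on $x$ if $k<i$. If $k\ge i$, its $r$-th derivative has norm at most $C(\ell/\sqrt k)^rI\{|w_{i,k}(x)|>u\}$. All factors lie in $[0,1]$. Apply the product rule, keep one indicator in each term, and take expectations. With (\ref{grid}) this gives, for $r=1,2,3$,
\begin{align}
\|D^rf_i(x)\|&\le C\Big(\sum_{k\in G,\,k\ge i}\frac{\ell}{\sqrt k}\Big)^{r}\max_{i\le k\le n}\PP\{|w_{i,k}(x)|>u\}\nonumber\\
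&\le C\ell^{12}i^{-r/2}\max_{i\le k\le n}\PP\{|w_{i,k}(x)|>u\}.\label{der}
\end{align}

To bound this probability, let $v$ be a unit vector and $j\le k$. The variable $\xi=\langle v,X_j'\rangle/(K\sqrt k)$ satisfies $|\xi|\le1$ and $\E\xi^2\le1/k$. Since $\E X=0$, we also have
\be\label{mean}
|\E X_j'|\le\E|X|I\{|X|>\sqrt j\}\le d/\sqrt j .
\ee
Hence $\E e^\xi\le1+\E\xi+\E\xi^2\le\exp(d/\sqrt{jk}+1/k)$. The same bound holds for $Z_j'$ in place of $X_j'$, as $\xi$ is then centered normal with variance at most $1/k$. Multiplying over $j$, we see that $R=S_{i,k}(0)/(K\sqrt k)$ satisfies $\E e^{\langle v,R\rangle}\le e^{2d+1}$. Taking for $v$ the $2d$ signed coordinate vectors yields $\PP\{|R|>t\}\le Ce^{-t/\sqrt d}$ for all real $t$. Now $|w_{i,k}(x)|\le\kappa(K|R|+|x|/\sqrt i)$ for $k\ge i$, and $u\ge K^2$. Therefore
\be\label{loc}
\PP\{|w_{i,k}(x)|>u\}\le Ce^{-\eta K}\exp\big(|x|/(K\sqrt i)\big).
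\ee

Expand $f_i$ at $0$ by Taylor's formula with a third order remainder. In $\E f_i(X_i')-\E f_i(Z_i')$ the terms of order zero and two cancel, and $\E Z_i'=0$. In the remainders, the last factor of (\ref{loc}) is at most $e$ for $X_i'$ and at most $e^{|Z_i|}$ for $Z_i'$. Since $\E|Z_i|^3e^{|Z_i|}\le C$, relations (\ref{der}) and (\ref{loc}) give
$$|\E f_i(X_i')-\E f_i(Z_i')|\le C\ell^{12}e^{-\eta K}\Big(\frac{|\E X_i'|}{\sqrt i}+\frac{\E|X_i'|^3+1}{i^{3/2}}\Big).$$
By the first inequality in (\ref{mean}) and Fubini's theorem,
\begin{align*}
\sum_{i\ge1}\frac{|\E X_i'|}{\sqrt i}&\le\E\Big[|X|\sum_{i<|X|^2}i^{-1/2}\Big]\le2d,\\
\sum_{i\ge1}\frac{\E|X_i'|^3}{i^{3/2}}&=\E\Big[|X|^3\sum_{i\ge|X|^2/K^2}i^{-3/2}\Big]\le3dK .
\end{align*}
The total error is thus at most $C\ell^{12}Ke^{-\eta K}$, which tends to zero because $K=\ell^{1/4}$.

\medskip\noindent
STEP 3. \emph{Removing the matrices.}
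Put $\delta_k=\E|U_k-W_k|^2$. We claim that for every $\gamma>0$,
\be\label{delta}
\sum_{k\in G}\delta_k=O\big(\ell^3(\log n)^\gamma\big).
\ee
We use the inequality $\|B_1-B_2\|^2\le\|B_1^2-B_2^2\|$ for symmetric non-negative definite matrices. (If $v$ is a unit eigenvector of $B_1-B_2$ with eigenvalue $\mu$, then $|\langle(B_1^2-B_2^2)v,v\rangle|=|\mu|\langle(B_1+B_2)v,v\rangle\ge\mu^2$.) Since
$$U_k-W_k=k^{-1/2}\,\Gamma_k^{-1}\sum_{i\le k}\big(A(K\sqrt i)-A(c_k)\big)Z_i,$$
this inequality and (\ref{mono}) give $\delta_k\le C\,\E\big[|X|^2\omega_k(|X|)\big]$, where
$$\omega_k(x)=\frac1k\sum_{i\le k}\big|I\{x\le K\sqrt i\}-I\{x\le c_k\}\big|\le1 .$$
Let $\rho$ be the smallest number $\ge K$ such that $1/\rho\le c_k/\sqrt k\le\rho$ for all $k\le n$. By (\ref{cn}), $\log\rho=O((\log n)^\gamma)$ for every $\gamma>0$. Fix $x>0$ and distinguish three ranges of $k\in G$.
\begin{itemize}
\item If $k<x^2/\rho^2$, all the indicators vanish and $\omega_k(x)=0$.
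\item The interval $[x^2/\rho^2,\rho^2x^2]$ contains at most $C\ell^3(1+\log\rho)$ points of $G$, by (\ref{grid}).
\item If $k>\rho^2x^2$, then $x\le c_k$ and only indices $i<x^2$ contribute. So $\omega_k(x)\le x^2/k\le x/\sqrt k$, and these terms add up to at most $C\ell^3$ by (\ref{grid}).
\end{itemize}
Thus $\sum_{k\in G}\omega_k(x)\le C\ell^3(1+\log\rho)$ uniformly in $x$, and (\ref{delta}) follows.

The vectors $U_k$ and $W_k$ are centered normal with covariance matrices $\preceq\|\Gamma_k^{-1}\|^2I$. As $u^2/2\sim\log\log n$, it follows that
\be\label{gtail}
\PP\{|U_k|\vee|W_k|>u\}\le2\,\PP\{\|\Gamma_k^{-1}\|\,|Z_1|>u\}\le(\log n)^{-2\eta}.
\ee
The difference $U_k-W_k$ is centered normal as well, so its fourth moment is at most $3\delta_k^2$, and $\PP\{|U_k-W_k|>1/\ell\}\le3\ell^4\delta_k^2$. Consider the events
$$H_k=\{|U_k|\vee|W_k|>u\}\cap\{|U_k-W_k|>1/\ell\}.$$
By the Cauchy-Schwarz inequality and (\ref{delta}) with $\gamma<\eta$,
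\be\label{CS}
\sum_{k\in G}\PP(H_k)\le C(\log n)^{-\eta}\ell^2\sum_{k\in G}\delta_k\to0 .
\ee
Outside $\bigcup_{k\in G}H_k$, if one of $\max_{k\in G}|U_k|$ and $\max_{k\in G}|W_k|$ is at most $u$, then the other is at most $u+1/\ell$. This is the third relation in (\ref{chain}), and Theorem \ref{comp} is proved. \qed

\section{Proof of Theorem \ref{main}}
Fix $t\in\R$ and apply Theorem \ref{comp} with $u_n=(b_{d,n}+t)/a_n$. Since $a_n/LLn\to0$ and $\tilde Y$ has a continuous distribution function, (\ref{gauss}) shows that both bounds converge to $\PP\{\tilde Y\le t\}$. This proves (\ref{DE}).

Now assume (\ref{tail}). As in \cite{DiE}, we discard the small indices and use that $\Gamma_k$ is close to $I$ for the others. The maximum $M_n'=\max_{k\le n}|S_k|/\sqrt k$ does not involve $c_k$, so we may take $c_k=\sqrt{k\vee n_0}$. Put $k_n=[\exp(\sqrt{\log n})]$. By (\ref{DE}), $M_n/a_n\to1$ and $M_{k_n}/a_n\to1/\sqrt2$ in probability. Hence, with probability tending to one, the maximum $M_n$ is attained at some $k>k_n$. For such $k$,
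$$(1-\theta_n)I\preceq\Gamma_k^2,\qquad\mbox{where }\theta_n=\E|X|^2I\{|X|>\sqrt{k_n}\}=o(1/LLn)$$
by (\ref{tail}). Also $\Gamma_k^2\preceq I$ for all $k$. Therefore $(1-\theta_n)M_n\le M_n'\le M_n$ with probability tending to one. Since $a_n\theta_nM_n\to0$ in probability, (\ref{DE1}) follows from (\ref{DE}). \qed

\section{Some further results}
H\"older's inequality in place of the Cauchy-Schwarz inequality shows that the exponent in (\ref{cn}) need not tend to zero.

\begin{theo}\label{wide}
Theorems \ref{main} and \ref{comp} remain true if (\ref{cn}) is replaced by the condition that $|\log(c_n/\sqrt n)|\le(\log n)^\gamma$ for some fixed $0<\gamma<1$ and all large $n$.
\end{theo}

\noindent{\bf Proof.} We still have $\Gamma_k\to I$, and (\ref{delta}) holds for this $\gamma$. Only (\ref{CS}) needs a new proof. Choose $p>1$ and $\lambda>1$ with $\beta:=(1-1/p)/\lambda^2>\gamma$, and then $k_0$ such that $\|\Gamma_k^{-1}\|\le\lambda$ for $k\ge k_0$. The indices $k<k_0$ contribute $o(1)$ to $\sum_{k\in G}\PP(H_k)$, by (\ref{gtail}). For $k\ge k_0$ the middle term of (\ref{gtail}) is at most $(\log n)^{-1/\lambda^2+o(1)}$, uniformly in $k$. Moreover $\PP\{|U_k-W_k|>1/\ell\}\le C_p(\ell^2\delta_k)^p$ by normality. H\"older's inequality gives $\PP(H_k)\le(\log n)^{-\beta+o(1)}\delta_k$, and the sum over $k\in G$, $k\ge k_0$, tends to zero by (\ref{delta}). \qed

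\medskip\noindent
{\bf Remark.} One cannot take $\gamma=1$: relation (\ref{DE}) may fail for $c_n=n$. Let $d=1$, and choose integers $1=x_1<x_2<\cdots$ with $2^{-j}LLx_j\to\infty$. Let $X$ take each of the values $\pm x_j$ with probability $2^{-j-1}x_j^{-2}$, and the value $0$ otherwise. Write $M_n$ and $\hat M_n$ for the maxima belonging to $c_k=\sqrt k$ and $c_k=k$. If $n=x_j^2-1$ and $x_j\le k\le n$, then $A(k)^2\ge(1+2^{-j})A(\sqrt k)^2$. Hence
$$\hat M_n\le\max\{M_{x_j},\,(1+2^{-j})^{-1/2}M_n\}.$$
Along these $n$, Theorem \ref{main} gives $a_n(1+2^{-j})^{-1/2}M_n-b_n\to-\infty$ in probability. It also gives $a_nM_{x_j}-b_n\stackrel d\to\tilde Y-\log2$, because $LLn-LLx_j\to\log2$. So $a_n\hat M_n-b_n$ does not converge in distribution to $\tilde Y$.

\end{document}
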